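\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\cA}{{\cal A}}
\newcommand{\gs}{\gamma_{\rm s}}
\newcommand{\gG}{\gamma_{\rm g}}
\begin{document}

\title{Decoupling of kinematical and gravitational time dilation\\
in stationary geometries: a sign law and a free-fall criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a static field the time dilation of a moving clock is the product of a
gravitational and a kinematical factor. The known condition for this to persist
in a rotating field depends on how distant clocks are synchronised. We replace
it by a condition on round trips of freely falling clocks. When two stationary
observers exchange clocks along maximal geodesics of equal duration, the product
formula can only {\it overestimate\/} the total time. If it is exact for the
exchanges of one observer with all the others, at a single duration, then time
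dilation decouples for every motion. For a clock thrown up and caught again we
compute the leading error of the formula, and we determine locally the
geometries in which all short throws decouple. In vacuum the only twisting ones
are the NUT and Taub metrics.
\end{abstract}

\maketitle

A clock carried through a gravitational field is slowed both by its position and
by its speed. Radosz, Augousti and Ostasiewicz \cite{RAO} found that the two
effects multiply, $u^t=\gG\gs$, exactly when $g_{ti}u^i=0$. This covers every
motion in static coordinates, and they remarked that in Kerr geometry it singles
out the axial fall. Their condition refers to a chosen time coordinate, however,
and it does not say which rotating geometries admit decoupled falls. In this
paper we give a criterion that is free of this choice, show that it can be
violated in one direction only, and find the geometries that meet it. After
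fixing the notation we begin with Kerr geometry, where the effect can be written
in closed form.

Consider a smooth stationary region $\mathbb R\times S$, with $S$ connected and
oriented, in which the Killing vector $\partial_t$ is time-like:
\begin{equation}
  \dd\tau^2=N^2(\dd t-\cA_i\dd x^i)^2-h_{ij}\dd x^i\dd x^j,\qquad
  N=\sqrt{g_{tt}},\quad \cA_i=-\frac{g_{ti}}{g_{tt}}.
\label{metric}
\end{equation}
Each point of $S$ carries a local stationary observer (LSO). Vector operations
refer to the Riemannian metric $h$, whose line element is $\dd l$, and a dot
stands for $\dd/\dd\tau$. The g-factor and the s-factor of \cite{RAO} are
\[
  \gG=\frac1N,\qquad \gs=\frac1{\sqrt{1-v^2}}=\sqrt{1+|\dot x|^2},
\]
where $v$ is the speed measured by the LSO. Normalisation of the four-velocity
gives
\begin{equation}
  u^t=\gG\gs+\cA_i\dot x^i.
\label{ut}
\end{equation}
A clock falls freely if and only if (see, e.g., \cite{LL,CN})
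\begin{equation}
  \nabla_\tau\dot x=\gs^2\,G+2\gs\,\dot x\times\Omega,\qquad
  G=-\nabla\ln N,\quad \Omega=\tfrac12N\,{\rm curl}\,\cA,
\label{eom}
\end{equation}
and its energy $E=N\gs$ is then conserved. Here $G$ is the acceleration of
gravity, and the {\it twist\/} $\Omega$ is the angular velocity of the
stationary frame relative to local gyroscopes.

Through (\ref{ut}), every piecewise smooth path $x(\tau)$, $0\le\tau\le T$,
defines a time-like world line of proper duration $T$, which we call a
{\it flight}. It takes the coordinate time
\begin{equation}
  t(T)-t(0)=K[x]+D[x],\qquad
  K=\int_0^T\gG\gs\,\dd\tau=\int\frac{\sqrt{\dd\tau^2+\dd l^2}}N,\qquad
  D=\int\cA_i\dd x^i.
\label{KD}
\end{equation}
Thus $K$ is the prediction of the factorised formula. We term $D$ the
{\it defect}.

A change of synchronisation, $t\to t-f(x)$, leaves $\gG$ and $\gs$ unchanged and
replaces $\cA$ by $\cA-\dd f$. The condition of \cite{RAO} can therefore be
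enforced on any short arc with $\dot x\ne0$, merely by resetting clocks. The
defect of a {\it round trip\/} cannot be altered in this way: it is the familiar
Sagnac term \cite{LL}. It vanishes for all closed paths precisely when $\cA$ is
exact, i.e.\ when the field is globally static \cite{CNS}. For guided paths it
changes sign with the direction of travel. Freely falling clocks, which cannot
be sent along a path of our choice, turn out to behave quite differently.

Let us take the Kerr geometry outside the ergoregion, with $r>0$,
$r_{\rm S}>0$ and $a\ne0$. In Boyer--Lindquist coordinates, with
$w=\sin^2\theta$, $\Sigma=r^2+a^2(1-w)$ and $\Delta=r^2-r_{\rm S}r+a^2$, the
metric $h$ is diagonal and
\begin{equation}
  N^2=1-\frac{r_{\rm S}r}\Sigma,\qquad
  \cA=-\frac{r_{\rm S}arw}{\Delta-a^2w}\,\dd\varphi,\qquad
  h_{\varphi\varphi}=\frac{\Delta w}{N^2}.
\label{kerr}
\end{equation}
The angular momentum $L=h_{\varphi\varphi}\dot\varphi+E\cA_\varphi$ of a free
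clock is conserved. Multiplying it by $\dot\varphi$ and integrating over a round
trip that winds $j$ times about the axis, one obtains
\begin{equation}
  D=\frac{2\pi jL}E-\frac1E\int_0^Th_{\varphi\varphi}\dot\varphi^2\,\dd\tau.
\label{sumrule}
\end{equation}
If the path meets the axis, then $L=0$ and the first term is absent. This leads
to the following statement.

\medskip\noindent
(I) {\it In Kerr geometry, a free fall satisfies $u^t=\gG\gs$ over an interval
of Boyer--Lindquist time only if it runs along the axis. Every other free round
trip which has $j=0$, or which meets the axis, has $D<0$.}
\medskip

By (\ref{sumrule}) it is enough to exclude an off-axis arc with
$\dot\varphi\equiv0$. On such an arc $\cA_\varphi=L/E$ is constant, so that
\begin{equation}
  w=\frac{\lambda\Delta}{r+\lambda a^2}
\label{wr}
\end{equation}
with a constant $\lambda>0$. If $r$ were constant the clock would be at rest,
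which requires $\nabla(r/\Sigma)=0$. Off the axis the $\theta$-derivative of
$r/\Sigma$ vanishes only on the equator, where its $r$-derivative does not.
Hence $r$ ranges over an interval. Carter's equations \cite{Carter}, with
separation constant $C$, read $\Sigma^2\dot r^2={\cal R}(r)$ and
$\Sigma^2\dot w^2=4(1-w)\Pi(w)$, where
\begin{align*}
  {\cal R}&=[E(r^2+a^2)-aL]^2-\Delta(r^2+C)=(E^2-1)r^4+r_{\rm S}r^3+\dots,\\
  \Pi&=w(C-a^2+a^2w)-(aEw-L)^2=a^2(1-E^2)w^2+\dots,
\end{align*}
and the dots denote lower powers. Consequently
\[
  (\dd w/\dd r)^2\,{\cal R}(r)=4(1-w)\,\Pi(w).
\]
With (\ref{wr}) inserted, both sides are rational functions of $r$. They agree
on an interval, hence identically, and we may let $r\to\infty$, where
$w\sim\lambda r$. The right side grows at most like $r^3$, which forces
$E^2=1$. It then grows at most like $r^2$, while the left side behaves like
$\lambda^2r_{\rm S}r^3$. This contradiction proves (I), and with it the remark
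made in \cite{RAO}.

Circular orbits have $D=2\pi j\cA_\varphi$, of either sign. Orbits that circle
the source are the setting of the gravitomagnetic clock effect \cite{CM}, which
is odd in $a$. The defect in (I) has the same sign for both senses of rotation.
Is this a consequence of axial symmetry, or does it belong to free fall as such?

To decide this we return to the general metric (\ref{metric}), assuming neither
field equations nor a weak field. Call a flight {\it maximal\/} if no time-like
curve in the region joins the same two events with a longer proper time. Such a
flight is a free fall. A flight from $P\in S$ to $Q\in S$ is maximal if and only
if it minimises $K+D$ among the paths from $P$ to $Q$ of the same duration $T$
(a form of Fermat's principle, cf.\ \cite{CJM}). Indeed, a competitor that
arrived earlier could wait at $Q$ and so gain proper time. Conversely, a
competitor of duration $T'>T$ between the same events could be run through
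uniformly in the duration $T$. This keeps $D$ and lowers $K$, giving an earlier
arrival.

By an {\it exchange\/} between $P$ and $Q$ we mean a maximal flight $x_1$ from
$P$ to $Q$ together with a maximal flight $x_2$ from $Q$ to $P$, both of the
same duration $T$. Its defect $D[x_1]+D[x_2]$ does not depend on the
synchronisation.

In a globally hyperbolic region exchanges exist for all $P$, $Q$ and $T>0$.
There the Lorentzian distance is finite and continuous, and is attained by a
geodesic whenever it is positive \cite{BEE}. The distance from $(0,P)$ to
$(t,Q)$ is unbounded as $t\to\infty$. It vanishes for some $t$, since otherwise
there would be a closed time-like curve. It therefore takes the value $T$.

\medskip\noindent
(II) {\it In any stationary geometry, every exchange satisfies}
\begin{equation}
  D[x_1]+D[x_2]\le0.
\label{sign}
\end{equation}
{\it Equality holds if and only if both flights remain maximal when their paths
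are reversed, and in that case $\dot x\times\Omega=0$ along both. In particular,
a maximal flight that returns to its starting point has $D\le0$.}
\medskip

To see this, write $\bar x(\tau)=x(T-\tau)$, so that $K[\bar x]=K[x]$ and
$D[\bar x]=-D[x]$. The path $\bar x_2$ competes with $x_1$, and $\bar x_1$
competes with $x_2$. Therefore
\begin{equation}
  K[x_1]+D[x_1]\le K[x_2]-D[x_2],\qquad
  K[x_2]+D[x_2]\le K[x_1]-D[x_1].
\label{two}
\end{equation}
The sum of these inequalities is (\ref{sign}). It is an equality exactly when
both are, that is, when $\bar x_1$ and $\bar x_2$ are maximal. Each path then
solves (\ref{eom}) in both directions. Only the last term of (\ref{eom}) changes
sign under reversal, so this term vanishes. The last assertion is the case
$Q=P$, $x_2=x_1$. The circular orbits mentioned above show that maximality
cannot be dropped.

Thus a clock need only cross the lines of twist somewhere on its way for the
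defect to be strictly negative. No cancellation between different parts of the
journey can occur. This yields the criterion we are looking for.

\medskip\noindent
(III) {\it Fix one observer $P$ and one duration $T$, and let an exchange of
that duration between $P$ and each $Q\in S$ be given. There is a synchronisation
in which $u^t=\gG\gs$ for every motion, free or not, if and only if all these
exchanges have zero defect.}
\medskip

Necessity is clear, since $\cA=0$ in such a synchronisation. For sufficiency we
prove slightly more: if the defects vanish for all $Q$ in a submanifold
$V\subset S$, then the restriction of $\cA$ to $V$ is exact. Define
\begin{equation}
  t_\pm(Q)=\inf\,(K[x]\pm D[x]),\qquad f=\tfrac12(t_+-t_-),
\label{f}
\end{equation}
the infimum being over paths of duration $T$ from $P$ to $Q$. These are the
coordinate times of the outward and return flights of the exchange.

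A path ending at $Q$ can be compressed into the duration $T-\varepsilon$ and
continued along a short segment to $Q'$ in the remaining time. Letting
$\varepsilon\to0$ gives
\[
  t_\pm(Q')\le t_\pm(Q)+\int_Q^{Q'}(N^{-1}\dd l\pm\cA).
\]
Hence $t_\pm$ are locally Lipschitz on $V$, and by Rademacher's theorem both are
differentiable along $V$ at almost every $Q\in V$.

Take such a point and a vector $\xi$ tangent to $V$ there. By (II), the
{\it same\/} path $x_1$ attains both infima in (\ref{f}). Deform it into paths
$x_\varepsilon$ from $P$ whose end points $Q_\varepsilon\in V$ move with initial
velocity $\xi$. The functions
$K[x_\varepsilon]\pm D[x_\varepsilon]-t_\pm(Q_\varepsilon)$ are non-negative and
vanish at $\varepsilon=0$, so $\dd t_\pm(\xi)=\delta K\pm\delta D$. Subtracting,
and using (II) once more, one finds
\[
  \dd f(\xi)=\delta D=\cA(\xi)
  +\int_0^T\frac2N\,(\dot x_1\times\Omega)\cdot\delta x\,\dd\tau=\cA(\xi).
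\]
A locally Lipschitz function whose differential agrees almost everywhere with a
smooth form is smooth. Thus $\cA=\dd f$ on all of $V$. For $V=S$ the time $t-f$
has the required property, which proves (III). This time is the one obtained
from Einstein's synchronisation rule when falling clocks replace light signals.

Comparison with reversed paths is a known device. Paternain and Woolgar
\cite{PW} and Sandhu, Sanzeni and Woolgar \cite{SSW} use it in showing that
stationary spacetimes in which light refocuses perfectly are conformal to
anti-de Sitter or de Sitter space. Comparing minimisers and differentiating the
minimal action are likewise tools of magnetic boundary rigidity \cite{DPSU},
where reversible systems are also characterised. That theory and its
relativistic versions \cite{inverse} recover a metric from boundary data, under
a priori conditions such as convexity and the absence of conjugate points.
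Statements (II) and (III) answer a different question, and they place no
restriction on focusing, on the uniqueness of geodesics or on the topology of
$S$.

Exchanges, then, all decouple only in static fields. The axial fall in Kerr
geometry suggests a weaker demand, which a rotating field might meet everywhere:
that a clock thrown up and caught by the {\it same\/} observer should decouple.

For a free clock launched from $P$ with $\dot x(0)=u_0$, the quantity
$[x(T)-x(0)]/T=u_0+O(T)$ is smooth in $(T,u_0)$. By the implicit function
theorem, for each small $T$ exactly one small $u_0$ brings the clock back to $P$
after the proper time $T$. We call this flight a {\it short throw}.

\medskip\noindent
(IV) {\it A sufficiently short throw has $D\le0$, with equality if and only if
the clock retraces its path, $x=\bar x$. With $N$, $G$ and $\Omega$ evaluated at
$P$, the defect in the thrower's proper time is}
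\begin{equation}
  ND=-\frac{|G\times\Omega|^2}{180}\,T^5+O(T^6).
\label{T5}
\end{equation}

In a convex normal neighbourhood, a time-like geodesic is strictly longer than
any other time-like curve in that neighbourhood with the same ends
\cite{ONeill}. Suppose that $D\ge0$. The flight $\bar x$, launched at the same
event, then returns no later than $x$. Followed by a wait at $P$, it joins the
same events as $x$ with proper time at least $T$. For small $T$ both curves lie
in one such neighbourhood, so they coincide. Hence $x=\bar x$, and this in turn
implies $D=-D=0$.

To obtain (\ref{T5}), use normal coordinates of $h$ centred at $P$ and put
$s=\tau-T/2$. The acceleration is bounded and $x=0$ at both ends, so
$\dot x=O(T)$ and $x=O(T^2)$. Equation (\ref{eom}) becomes
$\ddot x=G+2\dot x\times\Omega+O(T^2)$. It gives first $\dot x=sG+O(T^2)$ and
then
\[
  x=\Bigl(s^2-\frac{T^2}4\Bigr)\Bigl(\frac G2+\frac s3\,G\times\Omega\Bigr)
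  +O(T^4),
\]
with an error $O(T^3)$ in the derivative. The loop has length $O(T^2)$, so the
terms of $\cA$ beyond first order in $x$ contribute $O(T^6)$. Therefore
\[
  ND=\Omega\cdot\oint x\times\dd x+O(T^6)
  =\frac{\Omega\cdot[G\times(G\times\Omega)]}6
   \int_{-T/2}^{T/2}\Bigl(s^2-\frac{T^2}4\Bigr)^2\dd s+O(T^6).
\]
The integral equals $T^5/30$ and the triple product equals
$-|G\times\Omega|^2$, which gives (\ref{T5}).

One can now find the geometries in which all short throws decouple. On an open
set with $\Omega=0$ the field is locally static, and on an open set with $G=0$
the thrown clock simply stays at rest. Apart from the boundaries of such sets,
the remaining case is settled as follows.

\medskip\noindent
(V) {\it On an open set where $G\ne0$ and $\Omega\ne0$, these conditions are
equivalent:}
\begin{enumerate}
\item[a)]
  {\it near each point there is a synchronisation in which $u^t=\gG\gs$ at every
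  instant of every sufficiently short throw;}
\item[b)]
  {\it at each point, all sufficiently short throws have $D=0$;}
\item[c)]
  {\it near each point there are coordinates $(\rho,y^1,y^2)$ and a
  synchronisation in which}
  \begin{equation}
    \dd\tau^2=N(\rho)^2\bigl(\dd t-\cA_A(y)\,\dd y^A\bigr)^2-\dd\rho^2
    -q_{AB}(\rho,y)\,\dd y^A\dd y^B,\qquad A,B=1,2.
  \label{normal}
  \end{equation}
\end{enumerate}

Clearly a) implies b). Assume b) and let $\nu=\nabla N/|\nabla N|$. By
(\ref{T5}), $\Omega$ is parallel to $\nu$ throughout the set. Every short throw
retraces its path, so $\dot x\times\Omega=0$ as in (II), and $\dot x=\mu\nu$ for
some function $\mu$. At the launch $\dot x=-TG/2+O(T^2)$, so $\mu\ne0$ there.
The part of (\ref{eom}) orthogonal to $\nu$ reads $\mu^2\nabla_\nu\nu=0$. Hence
$\nabla_\nu\nu=0$ at every point.

Since $\nabla_\nu\nu$ is the projection of $\nabla\ln|\nabla N|$ on the level
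surfaces of $N$, the modulus $|\nabla N|$ is locally a function of $N$. Put
$\dd\rho=\dd N/|\nabla N|$ and take the $y^A$ constant along the lines of $\nu$.
Then $h=\dd\rho^2+q$ and $N=N(\rho)$. As $\Omega$ is parallel to
$\partial_\rho$, the form $\dd\cA$ is a multiple of $\dd y^1\wedge\dd y^2$.
Being closed, it does not depend on $\rho$. It thus has a local potential
$\cA_A(y)\dd y^A$, which differs from $\cA$ by a change of synchronisation. This
proves c).

Finally, in the metric (\ref{normal}) equation (\ref{eom}) is solved by
$y^A={\rm const}$ and $\ddot\rho=-(1+\dot\rho^2)N'/N$, where a prime denotes
$\partial_\rho$. This one-dimensional equation has short returning solutions,
and by uniqueness they are the short throws. Along them $\cA_i\dot x^i=0$, so c)
implies a).

The field equations reduce the free functions in (\ref{normal}) to a few
constants.

\medskip\noindent
(VI) {\it A vacuum field with $G\ne0$ and $\Omega\ne0$ satisfies the conditions
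of\/} (V) {\it if and only if, locally and up to a constant rescaling of $t$, it
is either a NUT metric,}
\begin{equation}
  \dd\tau^2=N^2(\dd t-\cA)^2-\frac{\dd r^2}{N^2}-(r^2+n^2)\,\hat q,\qquad
  N^2=\frac{\epsilon(r^2-n^2)-2mr}{r^2+n^2},
\label{NUT}
\end{equation}
{\it where $\hat q$ is a two-metric of constant curvature $\epsilon=0,\pm1$ and
$\dd\cA$ is $2n$ times its area form, or a stationary Taub metric,}
\begin{equation}
\begin{gathered}
  \dd\tau^2=N^2(\dd t-2ny^1\dd y^2)^2
  -\frac{e^{2(p_1+p_2)z}\dd z^2+e^{2p_1z}(\dd y^1)^2+e^{2p_2z}(\dd y^2)^2}{N^2},\\
  N^2=\frac p{|n|\cosh2pz},\qquad p_1p_2=p^2,\quad p>0.
\end{gathered}
\label{Taub}
\end{equation}
{\it In both cases $n\ne0$.}
\medskip

Both families are known vacuum solutions \cite{NUT,Taub}, and both have the form
(\ref{normal}). What must be shown is that there are no others. The vacuum
equations for (\ref{metric}) are \cite{LL,CN}
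\begin{equation}
  \nabla^2N=-2N|\Omega|^2,\qquad {\rm curl}\,(N^2\Omega)=0,\qquad
  R_{ij}=\frac{\nabla_i\nabla_jN}N+2\bigl(\Omega_i\Omega_j-|\Omega|^2h_{ij}\bigr),
\label{vac}
\end{equation}
where $R_{ij}$ is the Ricci tensor of $h$. Write $\Omega=\omega\,\partial_\rho$.
The second equation gives $\omega=\omega(\rho)$. Let $k=\frac12q^{-1}q'$ be the
shape operator of the surfaces $\rho={\rm const}$, $H$ its trace, and $\kappa$
their Gaussian curvature. By the Gauss--Codazzi relations the other equations
become
\begin{align}
  N''+HN'&=-2\omega^2N,\label{v1}\\
  H'+{\rm tr}\,k^2&=-N''/N,\label{v2}\\
  ({\rm div}_q\,k)_A&=\partial_AH,\label{v3}\\
  k'+(H+N'/N)\,k&=(\kappa+2\omega^2)\,{\bf 1}.\label{v4}
\end{align}
Since $N'\ne0$, equation (\ref{v1}) shows that $H$ depends on $\rho$ only. The
same follows for ${\rm tr}\,k^2$ from (\ref{v2}), and for $\kappa$ from the
trace of (\ref{v4}). The trace-free part $\sigma$ of $k$ therefore has constant
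eigenvalues on each surface. It also satisfies ${\rm div}_q\,\sigma=0$ and
$\sigma'=-(H+N'/N)\sigma$, so it vanishes either everywhere or nowhere.

If $\sigma=0$, then $q=b(\rho)^2\hat q$, with $\hat q$ of constant curvature,
which we normalise to $\epsilon$. The form $\dd\cA$ is $2\omega b^2/N$ times the
area form of $\hat q$ and does not depend on $\rho$. Hence $\omega=nN/b^2$ with
a constant $n\ne0$. With $\dd r=N\dd\rho$, equations (\ref{v1}) and (\ref{v2})
give $b_{rr}=n^2/b^3$. Thus $b_r^2+n^2/b^2$ is a positive constant, which a
rescaling of $t$ sets equal to one. After a shift of $r$ one has $b^2=r^2+n^2$,
and (\ref{v4}) turns into the linear equation
\[
  \frac{\dd}{\dd r}(rN^2)=\epsilon+\frac{2n^2N^2}{r^2+n^2}.
\]
Its general solution is the function in (\ref{NUT}).

If $\sigma\ne0$, take on one surface an orthonormal eigenframe $e_1,e_2$, with
eigenvalues $\pm\sigma_0$ and connection form $\alpha$, so that
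$\nabla e_1=\alpha\otimes e_2$ within the surface. Then
\[
  0={\rm div}_q\,\sigma=2\sigma_0\,[\alpha(e_2)\,e_1+\alpha(e_1)\,e_2].
\]
Hence $\alpha=0$, and $e_A=\partial/\partial y^A$ for Cartesian coordinates
$y^A$. By the equation for $\sigma'$, the matrix $k$ is diagonal and independent
of $y$ for all $\rho$. Therefore
$q=b_1(\rho)^2(\dd y^1)^2+b_2(\rho)^2(\dd y^2)^2$ and $\kappa=0$. As before,
$\omega=nN/(b_1b_2)$, so $\dd\cA=2n\,\dd y^1\wedge\dd y^2$. With
$\dd\rho=Nb_1b_2\,\dd z$, equations (\ref{v1}) and (\ref{v4}) read
\[
  (\ln N)_{zz}=-2n^2N^4,\qquad (\ln b_A)_{zz}=2n^2N^4.
\]
The first has the integral $[(\ln N)_z]^2+n^2N^4=p^2$, which gives the function
$N$ of (\ref{Taub}) after a shift of $z$. The second then gives
$b_A=e^{p_Az}/N$, constant factors being absorbed by rescaling the coordinates.
Eliminating $N''$ and $H'$ from (\ref{v2}) leaves $\det k+HN'/N=\omega^2$, which
reduces to $p_1p_2=p^2$. This completes the proof of (VI).

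Neither family describes an ordinary isolated body. For such a body much less
information is needed: measurements on one closed surface suffice.

\medskip\noindent
(VII) {\it Let the exterior of a closed surface $V\subset S$ be empty, and let
it be compact apart from one asymptotically flat end, where $N\to1$,
$h_{ij}\to\delta_{ij}$, $\cA=O(r^{-1})$ and $\Omega=O(r^{-2})$. Suppose that
either}
\begin{enumerate}
\item[a)]
  {\it one observer has an exchange of zero defect, of one fixed duration, with
  every point of $V$; or}
\item[b)]
  {\it $V$ is a level surface of $N$ with $G\ne0$, and short throws have
  $D=o(T^5)$ at every point of $V$.}
\end{enumerate}
{\it Then $\Omega=0$ in the whole exterior. If the exterior is simply connected,
time dilation decouples there for every motion, in a suitable synchronisation.}
\medskip

Here we use the integral identity behind Lichnerowicz's staticity theorem
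\cite{Lich}. By (\ref{vac}) the form $\chi=N^2\Omega_i\dd x^i$ is closed, so
$\dd(\cA\wedge\chi)$ equals $2N|\Omega|^2$ times the volume form of $h$. The
boundary term at infinity vanishes, and with $V$ oriented as the boundary of the
exterior,
\[
  2\int_{\rm ext}N|\Omega|^2\sqrt{\det h}\;\dd^3x=\oint_V\cA\wedge\chi.
\]
In case a), the proof of (III) gives $\cA=\dd f$ on $V$, and the integrand on
the right is the exact form $\dd(f\chi)$. In case b), formula (\ref{T5}) makes
$\Omega$ normal to $V$, so $\chi$ restricts to zero there. In both cases
$\Omega=0$ outside $V$. Thus $\cA$ is closed, and it is exact if the exterior is
simply connected.

We conclude that, wherever stationary observers exist, decoupling is an
invariant property that free fall alone can test. For exchanges and short throws
the factorised formula errs in one direction only, and the error vanishes in the
following cases:
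\begin{itemize}
\item
  for the exchanges of one observer with all the others --- exactly in the
  globally static geometries;
\item
  for all short throws, where $G$ and $\Omega$ are non-zero --- exactly in the
  geometries (\ref{normal}), which in vacuum are (\ref{NUT}) and (\ref{Taub});
\item
  for all short throws on one equipotential surface around an isolated body ---
  only if its exterior field has no twist.
\end{itemize}

How large is the effect in practice? For observers at rest on the Earth, at
latitude $\beta$, one has $|G\times\Omega|\approx g\,\Omega_\oplus\cos\beta$.
With the speed of light restored, the leading term of (\ref{T5}) is
\[
  ND\approx-\frac{g^2\Omega_\oplus^2\cos^2\beta}{180\,c^2}\,T^5
  \approx-3\times10^{-26}\,{\rm s}\;\cos^2\beta
  \left(\frac T{1\,{\rm s}}\right)^5.
\]
This is negligible in a laboratory fountain. For an ideal drag-free flight of
five minutes at the equator it amounts to about $-8\times10^{-14}\,$s. Unlike
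the Sagnac term of a prescribed circuit, it is quadratic in the rotation,
because the Coriolis force itself opens the loop whose area it measures.

\section*{Acknowledgements}

The question studied here, and the g- and s-factors in which it is posed, are
due to the authors of \cite{RAO}.

\end{document}
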